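\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbb U}
\newcommand{\C}{\mathbb C}
\newcommand{\Lz}{\mathcal L_0}
\newcommand{\Bub}{\mathrm{Bub}}
\newcommand{\ar}[1]{\langle #1\rangle}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\cp}{cap}

\title[Werner measure without SLE]{A construction of Werner measure without SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and uniqueness of Werner measure on self-avoiding loops in Riemann surfaces. It uses neither SLE nor a Loewner equation. We show that outer boundaries of Brownian loops can fail to be conformally invariant in ring domains only through a character of the group of analytic circle diffeomorphisms, and that this character is trivial. We then deduce Bauer's representation of Werner measure as an integral of boundary bubbles along an arbitrary cross-cut.
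\end{abstract}

\maketitle

\section{Introduction}

Werner \cite{W} proved that there is essentially one way to equip every Riemann surface $S$ with a measure $\mu^S$ on its self-avoiding loops so that two rules hold:
\begin{itemize}
\item {\em (Conformal invariance)} A conformal map from $S$ onto $T$ carries $\mu^S$ to $\mu^T$.
\item {\em (Restriction)} For $S\subset T$, the measures $\mu^S$ and $\mu^T$ agree on loops contained in $S$.
\end{itemize}
To rule out trivial solutions one also asks that
\begin{equation}\label{E:nondeg}
0<\mu^{\U}(\ell\text{ surrounds }0,\ \ell\not\subset D)<\infty
\end{equation}
for every simply connected proper subdomain $D\ni0$ of the unit disk $\U$. We then call $\{\mu^S\}$ a {\em conformal restriction family}. Bauer \cite{B} gave a second construction, in which $\text{SLE}_{8/3}$ boundary bubbles are integrated along a cross-cut of an annulus. We give new proofs of both results. Theorem \ref{T:WM} says that a conformal restriction family exists and is unique up to a constant factor, and Theorem \ref{T:cut} is the bubble representation.

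There is a natural candidate for the measure: take the outer boundary $\ell$ of a Brownian loop $X$. A simply connected domain contains $\ell$ exactly when it contains $X$, so invariance under conformal maps of such domains is inherited from Brownian motion. The difficulty lies in ring domains. When $\ell$ goes around a ring domain $U$, the path $X$ may enter the hole, where a conformal map of $U$ is not defined. What Brownian motion gives in this case is the invariance of the weighted measure
\[
\mathbb P(X\subset U\mid\ell)\,\mu(d\ell).
\]
We prove that the weight is itself conformally invariant, and divide by it.

Section \ref{S:P} fixes notation and states the two theorems on Brownian loops that we use. Section \ref{S:U} proves uniqueness. The computation there follows Bauer \cite[Section 3]{B}, and the measure theory follows Werner \cite[Section 3]{W}. We include it because we need a version that involves only maps with positive derivative at the origin.

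Section \ref{S:B} is the main step. Uniqueness implies that $X$, viewed through the Riemann map of the interior of $\ell$, is independent of $\ell$. The weight is therefore a fixed function of the uniformized hole. An analytic diffeomorphism of the circle multiplies this function by a constant. That constant is $1$ because the flow of a nowhere vanishing vector field on the circle is conjugate to a group of rotations.

In Section \ref{S:E} we divide by the weight, obtain invariance under $z\mapsto1/z$ from uniqueness, and pass to Riemann surfaces. This completes the construction. Section \ref{S:C} derives the bubble representation from it.

\subsection{Motivation and earlier work}

The earlier existence proofs known to us all rest on SLE. Werner starts from the same Brownian candidate, and treats ring domains by comparing it with $\text{SLE}_{8/3}$. Bauer needs the SLE trace, the restriction formula with exponent $5/8$ and its extension to ring domains, Schramm's formula, and a Loewner chain driven by a diffusion started at a singular point. Zhan \cite{Z2} constructs SLE loop measures for all $\kappa\in(0,8)$, using the Minkowski content of SLE. The proof below needs none of this. Its probabilistic input is what Werner's proof already requires for simply connected domains. Other approaches to uniqueness are in \cite{CP,BJ}.

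Several steps have precedents. Independence of the uniformized interior from the outer boundary was proved for loop-soup clusters by Qian and Werner \cite[Lemma 2]{QW}. Qian \cite[Section 3]{Q} treated a single Brownian loop and established an interior restriction property. Our Proposition \ref{P:indep} and Lemma \ref{L:char} are forms of these results, which we derive from uniqueness. Benoist \cite{Be}, in classifying restriction cocycles, removed a dependence on the embedding of an annulus by recognizing it as a character of the analytic diffeomorphism group; he showed that such characters are trivial by means of Herman's linearization theorem. We use the same device, but our character is continuous and an elementary argument suffices. Ratios of masses of thin ring domains, as in \eqref{E:ratio}, appear in \cite{CW}. Our contribution is to show that these ideas give conformal invariance in ring domains, and hence existence, with no input from SLE.

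\section{Preliminaries}\label{S:P}

A {\em loop} is a Jordan curve, regarded as a set. A {\em ring domain} is a domain $U$ conformally equivalent to
\[
A_a=\{e^{-a}<|z|<1\}
\]
for some $a=\md(U)\in(0,\infty)$. We write $\ar U$ for the set of loops in $U$ that are not contractible in $U$. The loops in a Riemann surface $S$ carry the $\sigma$-algebra generated by the sets $\ar U$, $U\subset S$.

Let $\Lz$ be the set of planar loops surrounding $0$. For $\ell\in\Lz$, let $I(\ell)$ be its interior, and let $\ell_{\min},\ell_{\max}$ be the extreme values of $|z|$ on $\ell$. A planar ring domain is {\em centered} if it is relatively compact in $\C\setminus\{0\}$ and separates $0$ from $\infty$. Its {\em hole} is the bounded component of its complement. A {\em ring map} is a conformal map between centered ring domains that takes the outer end to the outer end.

\begin{lemma}\label{L:cover}
For an open set $O\subset S$, the set $\{\ell\subset O\}$ is a countable union of sets $\ar W$ with $W$ relatively compact in $O$. For ring domains $U,V\subset S$, the set $\ar U\cap\ar V$ is a countable union of sets $\ar W$ with $W\subset U\cap V$. In the plane, $\{\ell\subset O\}\cap\Lz$ and $\ar U\cap\Lz$ are countable unions of sets $\ar W$ with $W$ centered and contained in $O$ and $U$, respectively.
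\end{lemma}

\begin{proof}
As $S$ is orientable, each loop in $O$ belongs to some $\ar W$ with $W$ relatively compact in $O$. These sets give an open cover of the parametrized loops in $O$, which form a separable metric space under the uniform distance. Take a countable subcover. The loops in one $\ar W$ are homotopic up to orientation, so in a domain containing $W$ either all or none of them are contractible. The other claims follow by applying the first to $U\cap V$, $O\setminus\{0\}$ and $U\setminus\{0\}$.
\end{proof}

Let $B$ be a planar Brownian bridge of duration $1$ from $0$ to $0$. The {\em Brownian loop measure} $M$ is the distribution of the compact set $X=z+\sqrt t\,B[0,1]$ under
\[
d^2z\otimes\frac{dt}{2\pi t^2}\otimes\mathbb P(dB),\qquad z\in\C,\ t>0.
\]
We use the fact that $B$ has full support among continuous paths from $0$ to $0$, and the following two theorems.
\begin{itemize}
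\item[(B1)] If $\Phi$ maps a planar domain $D$ conformally onto a planar domain $D'$, then it carries the restriction of $M$ to $\{X\subset D\}$ to the restriction of $M$ to $\{X\subset D'\}$ (Lawler and Werner \cite[Proposition 6]{LW}).
\item[(B2)] Almost surely, the boundary of the unbounded component of $\C\setminus B[0,1]$ is a Jordan curve (Burdzy and Lawler \cite{BL}).
\end{itemize}
By (B2), $M$-almost every $X$ has an {\em outer boundary} $\ell=\ell(X)$. It is the unique loop with $\ell\subset X\subset\overline{I(\ell)}$.

\section{Uniqueness}\label{S:U}

Let $\mathcal D$ be the class of bounded simply connected domains containing $0$, and let $r(D)$ be the conformal radius of $D$ from $0$. A conformal map $\Phi$ is {\em normalized} if $\Phi(0)=0$ and $\Phi'(0)>0$. We call a measure $\nu$ on $\Lz$ {\em admissible} if
\[
\lambda(\nu):=\nu(1\le\ell_{\max}<e)<\infty
\]
and every normalized map from $D\in\mathcal D$ onto $D'\in\mathcal D$ carries $\nu|_{\{\ell\subset D\}}$ to $\nu|_{\{\ell\subset D'\}}$.

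\begin{proposition}\label{P:unique}
An admissible measure $\nu$ is determined by the number $\lambda=\lambda(\nu)\ge0$. For $D'\subset D$ in $\mathcal D$,
\begin{equation}\label{E:radius}
\nu(\ell\subset D,\ \ell\not\subset D')=\lambda\log\frac{r(D)}{r(D')}.
\end{equation}
\end{proposition}

\begin{proof}
Dilations preserve $\nu$, so $x\mapsto\nu(1\le\ell_{\max}<e^x)$ is additive and monotone. Hence $\nu(s\le\ell_{\max}<t)=\lambda\log(t/s)$. If $\Phi:D\to\U$ is normalized, then $\Phi(\epsilon\U)$ lies between two disks about $0$ of radii $(1+o(1))\epsilon/r(D)$ as $\epsilon\to0$. Thus
\[
\nu(\ell\subset D,\ \ell_{\max}\ge\epsilon)=\nu(\ell\subset\U,\ \ell\not\subset\Phi(\epsilon\U))=\lambda\log\frac{r(D)}\epsilon+o(1).
\]
Subtracting the same identity for $D'$ gives \eqref{E:radius}.

For $D,D'\in\mathcal D$, the component $D\wedge D'$ of $D\cap D'$ containing $0$ is in $\mathcal D$, and a loop of $\Lz$ lies in it exactly when it lies in both $D$ and $D'$. So the events $\{\ell\subset D\}$ form a $\pi$-system, which contains a sequence increasing to $\Lz$. By \eqref{E:radius} with $D'=D\wedge\epsilon\U$, the restriction of $\nu$ to $\{\ell_{\max}\ge\epsilon\}$ takes finite values on this system, and they depend only on $\lambda$. Since $\epsilon$ is arbitrary, it remains to check that the system generates the $\sigma$-algebra.

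A point $z$ is exterior to $\ell$ if and only if $\ell$ lies in a polygon $D\in\mathcal D$ with rational vertices and $z\notin D$. A compact set $K$ lies in $I(\ell)$ if and only if, for some $n$, no rational point within $1/n$ of $K$ is exterior to $\ell$. Finally, if $U$ is centered with hole $K$, then $\ar U=\{\ell\subset U\cup K,\ K\subset I(\ell)\}$. These sets generate by Lemma \ref{L:cover}.
\end{proof}

\section{Brownian loops encircling an interior point}\label{S:B}

From now on we restrict $M$ to $\{\ell(X)\in\Lz\}$, and we let $\mu$ be the distribution of $\ell(X)$. For $\ell\in\Lz$, let $f_\ell:\U\to I(\ell)$ be the normalized Riemann map. By Carath\'eodory's kernel theorem it depends continuously on $\ell$ in the Hausdorff metric. Put
\[
Y=f_\ell^{-1}(X\cap I(\ell)).
\]
This is a random closed subset of $\U$, with the usual $\sigma$-algebra generated by the events $\{Y\cap K=\emptyset\}$, $K\subset\U$ compact.

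\begin{proposition}\label{P:indep}
The measure $\mu$ is admissible and $\lambda(\mu)>0$. There is a probability measure $P$ such that $(\ell,Y)$ has distribution $\mu\otimes P$ under $M$.
\end{proposition}

\begin{proof}
Let $H$ be the interior of the outer boundary of $B[0,1]$. Substituting $z=-\sqrt t\,w$ in the definition of $M$ gives
\[
\lambda(\mu)=\mathbb E\int_Hd^2w\int_0^\infty 1\Big\{1\le\sqrt t\max_u|B_u-w|<e\Big\}\frac{dt}{2\pi t}=\frac{\mathbb E[\operatorname{area}(H)]}{\pi}.
\]
This is positive, and at most $\mathbb E\max_u|B_u|^2<\infty$.

Let $\Phi:D\to D'$ be normalized, with $D,D'\in\mathcal D$. We have $\ell\subset D$ if and only if $X\subset D$. In that case $\Phi(X)$ has outer boundary $\Phi(\ell)$, and $f_{\Phi(\ell)}=\Phi\circ f_\ell$. So $X$ and $\Phi(X)$ give the same set $Y$. By (B1), the measure $M(\ell\in\cdot\,,\,Y\in E)$ is admissible for every event $E$, and in particular so is $\mu$. By Proposition \ref{P:unique} this measure equals $P(E)\mu$, where
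\[
P(E)=M(1\le\ell_{\max}<e,\ Y\in E)/\lambda(\mu).\qedhere
\]
\end{proof}

A {\em collar} is a centered ring domain of the form $C=\U\setminus K$, with $K\subset\U$ compact. Set
\[
p(C)=P(Y\subset C).
\]
For every centered ring domain $U$ and every collar $C$,
\begin{equation}\label{E:positive}
0<\mu(\ar U)<\infty\qquad\text{and}\qquad p(C)>0.
\end{equation}
Indeed, finiteness follows from \eqref{E:radius}. By the support property, the paths that stay in $U$ and wind around $0$ have positive mass, and their outer boundaries belong to $\ar U$. When $U=A_s$, these paths also satisfy $Y\subset A_s$, by the Schwarz lemma. So $p(A_s)>0$, and every collar contains some $A_s$.

If $U$ is centered with hole $K$ and $\ell\in\ar U$, define the collar
\[
C(\ell,U)=f_\ell^{-1}(U\cap I(\ell))=\U\setminus f_\ell^{-1}(K).
\]
Then $X\subset U$ if and only if $Y\subset C(\ell,U)$. A ring map $\psi:U\to V$ sends $U\cap I(\ell)$ onto $V\cap I(\psi(\ell))$. Hence for $X\subset U$ the outer boundary of $\psi(X)$ is $\psi(\ell)$. For measurable $F\subset\ar U$, (B1) now gives $M(X\subset U,\ \ell\in F)=M(X\subset V,\ \ell\in\psi(F))$. By Proposition \ref{P:indep}, this reads
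\begin{equation}\label{E:weighted}
\int_Fp(C(\ell,U))\,\mu(d\ell)=\int_{\psi(F)}p(C(\ell,V))\,\mu(d\ell).
\end{equation}

We will show that $p(C)$ depends only on $\md(C)$. The continuity needed for this comes from monotonicity. For a collar $C$ of modulus $a$ and $0<s<a$, let $C^s$ be the image of $A_s$ under a ring map from $A_a$ onto $C$. The holes of the $C^s$ are compact and decrease to the hole of $C$, so $p(C^s)\nearrow p(C)$ as $s\nearrow a$. Call $s$ {\em regular for $C$} if this monotone function is continuous at $s$. All but countably many $s$ are regular. Suppose that the inner boundaries of collars $C_n$ are loops which, suitably parametrized, converge uniformly to the inner boundary of $C^s$. Then for each small $\delta>0$ we eventually have $C^{s-\delta}\subset C_n\subset C^{s+\delta}$. Therefore
\begin{equation}\label{E:squeeze}
p(C_n)\to p(C^s)\qquad\text{if $s$ is regular for $C$.}
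\end{equation}

Let $G$ be the group of orientation-preserving real-analytic diffeomorphisms of $\partial\U$. Each $\alpha\in G$ extends to a ring map from any sufficiently thin collar onto a collar. Conversely, a ring map between collars extends across $\partial\U$ by Schwarz reflection and defines an element of $G$.

\begin{lemma}\label{L:char}
There is a homomorphism $\chi$ from $G$ to the multiplicative group $(0,\infty)$ such that
\[
p(C')=\chi(\alpha)\,p(C)
\]
for every ring map $\alpha:C\to C'$ between collars.
\end{lemma}

\begin{proof}
Let $s$ be regular for both $C$ and $C'$, and note that $\alpha(C^s)=(C')^s$. Let $U$ be the union of $C^s$, $\partial\U$, and the reflection of $C^s$ in $\partial\U$. Define $V$ in the same way from $(C')^s$. Apply \eqref{E:weighted} to the extended map $\alpha:U\to V$ and to $F=\ar{W_\epsilon}$, where $W_\epsilon=\{e^{-\epsilon}<|z|<e^\epsilon\}$ and $\epsilon$ is small.

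As $\epsilon\to0$, the kernel theorem shows that $f_\ell^{-1}$ tends to the identity on compact subsets of $\U$, uniformly over $\ell\in\ar{W_\epsilon}\cup\ar{\alpha(W_\epsilon)}$. By \eqref{E:squeeze}, the two integrands in \eqref{E:weighted} converge uniformly to $p(C^s)$ and $p((C')^s)$. In view of \eqref{E:positive},
\begin{equation}\label{E:ratio}
\frac{p((C')^s)}{p(C^s)}=\lim_{\epsilon\to0}\frac{\mu(\ar{W_\epsilon})}{\mu(\ar{\alpha(W_\epsilon)})}.
\end{equation}
The right side depends only on $\alpha\in G$. Call it $\chi(\alpha)$ and let $s\nearrow\md(C)$ through regular values. This gives the stated identity. Applying it to two maps in succession, on a thin collar, shows that $\chi$ is multiplicative.
\end{proof}

\begin{proposition}\label{P:modulus}
We have $\chi\equiv1$. Thus $p(C)$ depends only on $\md(C)$.
\end{proposition}

\begin{proof}
Rotations preserve $A_s$. So $\chi=1$ on rotations, and hence on their conjugates in $G$. Write the circle as $\mathbb R/2\pi\mathbb Z$ and let $w$ be a positive analytic function on it. The flow of $\dot x=w(x)$ consists of rotations in the coordinate $y=c\int_0^xdu/w(u)$, where $c$ is chosen to make the total length $2\pi$. So $\chi=1$ on every such flow.

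Given $\alpha\in G$, choose a lift $h:\mathbb R\to\mathbb R$ with $h(x)>x$ for all $x$, by adding a multiple of $2\pi$. The maps $h_t(x)=(1-t)x+th(x)$, $0\le t\le1$, are analytic diffeomorphisms, and
\[
\partial_th_t=v_t\circ h_t,\qquad\text{where }v_t=(h-\mathrm{id})\circ h_t^{-1}>0.
\]
Thus $\alpha$ is the time-one map of $\dot x=v_t(x)$. Let $\alpha_n$ be the time-one map of $\dot x=v_{\lfloor nt\rfloor/n}(x)$. It is a composition of $n$ maps of the kind just considered, so $\chi(\alpha_n)=1$.

The function $v_t(x)$ is analytic in $(t,x)$ and periodic in $x$. By compactness it extends holomorphically in $x$ to a strip $|\Im x|<\delta$, on which it is Lipschitz in $(t,x)$ with some constant $L$. Since $|\Im v_t(x)|\le L|\Im x|$, solutions of either equation that start in $|\Im x|<\delta e^{-L}$ stay in the strip up to time $1$. On the smaller strip the time-one maps are holomorphic and injective, and they differ by $O(1/n)$ by Gronwall's inequality. Hence the $\alpha_n$ are conformal on a fixed neighborhood of $\partial\U$, where they converge uniformly to $\alpha$.

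Fix a small $a>0$ and an $s<a$ that is regular for $\alpha(A_a)$. By \eqref{E:squeeze},
\[
\chi(\alpha)\,p(A_s)=p(\alpha(A_s))=\lim_{n\to\infty}p(\alpha_n(A_s))=p(A_s).\qedhere
\]
\end{proof}

\section{Loop measure}\label{S:E}

\begin{proposition}\label{P:ring}
Every conformal map $\psi:U\to V$ between centered ring domains carries $\mu|_{\ar U}$ to $\mu|_{\ar V}$.
\end{proposition}

\begin{proof}
First let $\psi$ be a ring map. For $\ell\in\ar U$, the map $f_{\psi(\ell)}^{-1}\circ\psi\circ f_\ell$ takes $C(\ell,U)$ conformally onto $C(\psi(\ell),V)$. By Proposition \ref{P:modulus} and \eqref{E:positive},
\[
p(C(\ell,U))=p(C(\psi(\ell),V))>0.
\]
So the densities in \eqref{E:weighted} cancel, and $\psi$ preserves $\mu$.

Any other $\psi$ is a ring map followed by $\iota(z)=1/z$. It remains to show that $\mu^*=\iota_*\mu$ equals $\mu$. The conjugate of a ring map by $\iota$ is a ring map, so $\mu^*$ is invariant under ring maps. A normalized map between domains in $\mathcal D$ is a ring map on each centered ring domain where it is defined. By Lemma \ref{L:cover}, it therefore preserves $\mu^*$. Next, consider
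\[
\int_{\mathbb R}\mu\big(1\le\ell_{\max}<e,\ \ e^{-1}<e^x\ell_{\min}\le1\big)\,dx.
\]
Integrating first in $x$ gives $\lambda(\mu)$. If we replace $\ell$ by $e^{-x}\ell$ before doing so, which is allowed by dilation invariance, we get $\mu(e^{-1}<\ell_{\min}\le1)=\lambda(\mu^*)$. So $\mu^*$ is admissible with $\lambda(\mu^*)=\lambda(\mu)$, and Proposition \ref{P:unique} gives $\mu^*=\mu$.
\end{proof}

\begin{theorem}[Werner measure]\label{T:WM}
A conformal restriction family $\{\mu^S\}$ exists, and it is unique up to a positive constant factor. Each $\mu^S$ is $\sigma$-finite. There is a constant $\lambda>0$ such that, for simply connected domains $D'\subset D\subsetneq\C$ and $z\in D'$,
\begin{equation}\label{E:phi}
\mu^D(\ell\text{ surrounds }z,\ \ell\not\subset D')=\lambda\log\Phi'(z),
\end{equation}
where $\Phi$ maps $D'$ conformally onto $D$ with $\Phi(z)=z$ and $\Phi'(z)>0$.
\end{theorem}

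\begin{proof}
For a ring domain $U\subset S$, define a finite measure $\mu^{\ar U}$ on $\ar U$ by pulling back $\mu$ under a conformal map from $U$ onto a centered ring domain. By Proposition \ref{P:ring}, the choice of map does not matter. In particular, if $W\subset U$ and $\ar W\subset\ar U$, then $\mu^{\ar W}$ is the restriction of $\mu^{\ar U}$. By Lemma \ref{L:cover}, the measures $\mu^{\ar U}$ and $\mu^{\ar V}$ agree on $\ar U\cap\ar V$, and countably many sets $\ar U$ cover the loops in $S$. So the $\mu^{\ar U}$ are the restrictions of a single $\sigma$-finite measure $\mu^S$. Conformal invariance and restriction hold on each $\ar U$ by construction, and therefore hold everywhere.

On $\Lz$ we have $\mu^\C=\mu$. Mapping $(D,z)$ to $(\U,0)$, we obtain \eqref{E:phi} from \eqref{E:radius}. Condition \eqref{E:nondeg} follows by the Schwarz lemma.

If $\{\nu^S\}$ is any conformal restriction family, then $\nu^\C|_{\Lz}$ is admissible and nonzero by \eqref{E:nondeg}. By Proposition \ref{P:unique} it equals $c\mu$ for some $c>0$. The two rules give $\nu^S=c\mu^S$ on every $\ar U$, and so on all loops in $S$.
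\end{proof}

\begin{remark}
By translation invariance, $\mu^\C$ is the distribution of $\ell(X)$ under the unrestricted Brownian loop measure. The identity $\mu^*=\mu$ is Werner's symmetry between the inside and the outside of Brownian boundaries. In \cite{W} it is obtained from $\text{SLE}_{8/3}$.
\end{remark}

\section{Decomposition into boundary bubbles}\label{S:C}

We rescale $\mu$, and with it $\{\mu^S\}$, so that $\lambda=1$. A {\em bubble} is a loop in $\U\cup\{1\}$ that passes through $1$ and surrounds $0$. Let $\Bub$ be the probability measure on bubbles characterized by
\begin{equation}\label{E:bub}
\Bub(\ell\subset D\cup\{1\})=|\Phi_D'(1)|^2.
\end{equation}
Here $D\subset\U$ is any domain in $\mathcal D$ that agrees with $\U$ near $1$, and $\Phi_D:D\to\U$ is the conformal map fixing $0$ and $1$. This measure is the bubble measure of \cite[Section 7.1]{LSW} conditioned to surround $0$, and \eqref{E:bub} expresses its conformal covariance with exponent $2$. Under the M\"obius map onto the upper half-plane that takes $(0,1)$ to $(i,\infty)$, it becomes the measure $Bub^{(i)}$ of \cite{B}, and $A_a$ becomes the domain called $U_a$ there. We use only \eqref{E:bub}, and no covariance of bubbles in ring domains.

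A {\em slit} is a simple arc $\eta$ that starts at $1$ and otherwise lies in $\U\setminus\{0\}$. Its capacity is $\cp\eta=-\log r(\U\setminus\eta)$. We use the classical continuity properties of slit maps \cite[Chapters 3 and 4]{L}, and one deterministic estimate. Let $b>0$, and let $\Phi$ be conformal near $1$, fix $1$, and locally preserve $\U$ and $\partial\U$. By \cite[Lemma 2.1]{Z1},
\[
\frac{b-\md(A_b\setminus\Phi(\eta))}{\cp\eta}\to|\Phi'(1)|^2
\]
as the slit $\eta$ shrinks to $1$. Using this also for the identity map, we get
\begin{equation}\label{E:cap}
\frac{b-\md(A_b\setminus\eta)}{\cp\eta}\to1,\qquad\frac{\cp\Phi(\eta)}{\cp\eta}\to|\Phi'(1)|^2.
\end{equation}
Recall also that a continuous function whose right derivative exists and is bounded outside a countable set is the integral of that derivative.

Decomposing loops according to the first point at which a curve meets them is an idea of Lawler and Werner \cite{LW}. We begin with the disk.

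\begin{lemma}\label{L:slit}
Let $\eta[0,T]$ be a slit with $\cp\eta[0,s]=s$. Let $g_s$ map $\U\setminus\eta[0,s]$ conformally onto $\U$, with $g_s(0)=0$ and $g_s(\eta_s)=1$. Then
\[
\mu|_{\{\ell\subset\U,\ \ell\cap\eta\ne\emptyset\}}=\int_0^Tg_s^*\Bub\,ds.
\]
\end{lemma}

\begin{proof}
Both sides have mass $T$. As in Proposition \ref{P:unique}, it suffices to compare them on $\{\ell\subset D\}$ for $D\in\mathcal D$, $D\subset\U$. Let $D_s=D\wedge(\U\setminus\eta[0,s])$ and
\[
m(s)=\mu(\ell\subset D,\ \ell\cap\eta[0,s]\ne\emptyset)=\log\frac{r(D)}{r(D_s)},\qquad k(s)=\Bub(g_s^{-1}(\ell)\subset D).
\]
We must show that $m(T)=\int_0^Tk(s)\,ds$. The function $m$ is continuous by the kernel theorem. It is the distribution function of the first time $\eta$ hits $\ell$, so $dm$ is carried by the open set $J=\{s\in(0,T):\eta_s\in D\}$. Also $k=0$ on $(0,T)\setminus J$. It is thus enough to show that $m$ has right derivative $k(s)$ at each $s\in J$.

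For such $s$, the set $g_s(D\setminus\eta[0,s])$ contains $N=\U\cap\{|z-1|<\delta\}$ for some $\delta>0$. Being connected, $N$ is either disjoint from $g_s(D_s)$ or contained in it. In the first case, $D_{s+h}=D_s$ for small $h>0$. Moreover $k(s)=0$, since a bubble counted by $k(s)$ has its interior in $g_s(D_s)$, and that interior meets $N$. In the second case, put $\Phi=\Phi_{g_s(D_s)}$, so that $k(s)=|\Phi'(1)|^2$ by \eqref{E:bub}. The slit $\xi=g_s(\eta[s,s+h])$ has capacity $h$, and $m(s+h)-m(s)=\cp\Phi(\xi)$ for small $h$. Now apply \eqref{E:cap}.
\end{proof}

\begin{theorem}[Bauer's formula]\label{T:cut}
Let $\gamma[0,a]$ be a cross-cut of $A_a$ from $1$ to the inner circle, parametrized so that $\md(A_a\setminus\gamma[0,t])=a-t$. Let $\varphi_t$ map $A_a\setminus\gamma[0,t]$ conformally onto $A_{a-t}$, with $\varphi_t(\gamma_t)=1$. Then
\begin{equation}\label{E:cut}
\mu|_{\ar{A_a}}=\int_0^a\varphi_t^*\big(\Bub|_{\{\ell\subset A_{a-t}\cup\{1\}\}}\big)\,dt.
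\end{equation}
In particular, the measures on the right do not depend on $\gamma$, are consistent as $a$ varies, and extend to a unique conformal restriction family. For every ring domain $U$ in a Riemann surface $S$, this family satisfies
\begin{equation}\label{E:mass}
\mu^S(\ar U)=\int_0^{\md(U)}\Bub(\ell\subset A_b\cup\{1\})\,db.
\end{equation}
\end{theorem}

\begin{proof}
For $\ell\in\ar{A_a}$, let $\tau\in(0,a)$ be the first time $\gamma$ hits $\ell$. Let $F$ be a bounded function of $\ell$, continuous in the Hausdorff metric, and put
\[
m(t)=\int_{\ar{A_a}}F(\ell)\,1\{\tau\le t\}\,\mu(d\ell).
\]
By \eqref{E:radius} and the continuity of $\cp\gamma[0,t]$, the distribution of $\tau$ has no atoms. So $m$ is continuous.

Fix $t\in(0,a)$, and let $b=a-t$ and $\eta=\varphi_t(\gamma[t,t+h])$ for small $h>0$. The event $\{\tau>t\}$ is $\ar{A_a\setminus\gamma[0,t]}$. Apply Proposition \ref{P:ring} to $\varphi_t$, and then Lemma \ref{L:slit} to $\eta$:
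\[
m(t+h)-m(t)=\int_0^{\cp\eta}ds\int F\big(\varphi_t^{-1}(g_s^{-1}(\ell))\big)\,1\{g_s^{-1}(\ell)\subset A_b\}\,\Bub(d\ell).
\]
Since $\md(A_b\setminus\eta)=b-h$, \eqref{E:cap} gives $(\cp\eta)/h\to1$ as $h\to0$. As $s\to0$, $g_s^{-1}$ tends to the identity uniformly on $\overline\U$. Also, $\varphi_t^{-1}$ is continuous on $\overline{A_b}$. For all but countably many $t$ we have $\Bub(\ell_{\min}=e^{-b})=0$. For these $t$, dominated convergence shows that $m$ has right derivative
\[
\int F(\varphi_t^{-1}(\ell))\,1\{\ell\subset A_b\cup\{1\}\}\,\Bub(d\ell).
\]
Integrating in $t$, we see that $F$ has the same integral under both sides of \eqref{E:cut}. The two finite measures therefore agree on the open sets $\{\ell\subset D\}$, $D\in\mathcal D$, and so they are equal.

The remaining claims follow from Theorem \ref{T:WM}. For \eqref{E:mass}, take total masses in \eqref{E:cut} with $a=\md(U)$.
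\end{proof}

\end{document}
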